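\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Minimal stretch factors with few singularities]{Minimal stretch factors of nonoriented pseudo-Anosov maps with few singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every even $g\ge6$, we find the least stretch factor of a pseudo-Anosov map of the closed nonorientable surface of genus $g$ with at most $(g+11)/12$ singularities. For every odd $g\ge9$, we do the same for orientation-reversing maps of the closed orientable surface of genus $g$ with at most $(g+25)/6$ singularities. The foliations need not be orientable. The minima are the numbers that Liechti and Strenner conjectured for orientable foliations. We also prove their conjecture for the nonorientable surfaces of genus 9 and 11, with no restriction on the singularities.
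\end{abstract}
\maketitle

\section{Introduction}

A \emph{pseudo-Anosov} map $f$ of a closed surface $S$ preserves two transverse singular measured foliations. It expands the unstable leaves and contracts the stable leaves by its \emph{stretch factor} $\lambda>1$. We call $f$ \emph{nonoriented} if $S$ is nonorientable, or if $S$ is orientable and $f$ reverses the orientation. We write $N_g$ and $S_g$ for the closed nonorientable and orientable surfaces of genus $g$.

Liechti and Strenner \cite{LS} studied the least stretch factor $\delta^+(N_g)$ of a map of $N_g$ with an orientable invariant foliation. By a computer search, they found it for $g=5$, $g=7$ and even $g\le20$. They also found its orientation-reversing analogue on $S_g$ for odd $g\le11$. They conjectured formulas for all even $g$ in the first case and all odd $g$ in the second \cite[Conjectures 1.2 and 1.5]{LS}. We prove both formulas under a linear bound on the number of singularities, and without assuming that a foliation is orientable.

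\begin{thm}\label{thm:nonor}
Let $g\ge6$ be even. The least stretch factor of a pseudo-Anosov map of $N_g$ with at most $(g+11)/12$ singularities is the largest root of
\[ x^{g-1}-x^{g/2}-x^{g/2-1}-1. \]
Every minimizer has one singularity and an orientable invariant foliation.
\end{thm}

\begin{thm}\label{thm:rev}
Let $g\ge9$ be odd. The least stretch factor of an orientation-reversing pseudo-Anosov map of $S_g$ with at most $(g+25)/6$ singularities is the largest root of
\[ x^{2g+2}-x^{g+2}-x^{g}-1. \]
Every minimizer has four singularities.
\end{thm}

Both theorems come from the following classification.

\begin{thm}\label{thm:class}
Let $f$ be a nonoriented pseudo-Anosov map of $S$ with $s\ge1$ singularities, and put $n=s-\chi(S)$. Suppose that $n\ge4s$ and
\[ \lambda^n<4+2\sqrt2\approx6.828. \]
Then $\lambda$ is the largest root of $x^n-x^l-x^k-1$ for coprime positive integers $k<l$ with $k+l=n$. The singularities form one orbit, and one of the following holds.
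\begin{enumerate}
\item $S=N_g$ with $g$ even, $s=1$, and one foliation is orientable.
\item $S=S_g$, $s\in\{2,4\}$, and $k$ and $l$ are odd. If the foliations are orientable, then $g$ is odd.
\end{enumerate}
\end{thm}

Our last result has no hypothesis on the singularities. It proves \cite[Conjecture 1.3]{LS} and adds two genera to the main theorem of that paper.

\begin{thm}\label{thm:odd}
The values of $\delta^+(N_9)$ and $\delta^+(N_{11})$ are the following.
\begin{center}
\begin{tabular}{c|c|c}
$g$ & $\delta^+(N_g)\approx$ & largest root of\\ \hline
9 & 1.35680 & $x^8-x^5-x^4-x^3-1$\\
11 & 1.22262 & $x^{12}-x^7-x^6-x^5-1$
\end{tabular}
\end{center}
\end{thm}

Theorem \ref{thm:odd} builds on the computer search in \cite{LS}. The other three theorems need no computer.

\subsection*{Previous results}
The number $\lambda^n$ is the normalized stretch factor of $f$ after puncturing at the singularities. Write $\varphi=(1+\sqrt5)/2$ and $\sigma=1+\sqrt2$. For orientation-preserving maps with at least two puncture orbits, Hironaka and Tsang \cite{HT} proved $\lambda^n\ge\varphi^4$. Tsang \cite{Ts} treated a single puncture orbit using veering triangulations.

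The result closest to ours is due to Lanneau, Liechti and Tsang \cite{LLT}. They proved $\lambda^n\ge\sigma^2$ for orientation-reversing maps with $n\ge4$ and at least two puncture orbits. This covers neither nonorientable surfaces nor a single puncture orbit, which is where the minimizers above lie. On $N_g$, the minimum among maps from Penner's construction is known \cite{LSP}, as is the order of magnitude of the minimum among all maps \cite{KPW}. For orientation-reversing maps in small genus, see also \cite{DLLP}.

Our proof uses the Markov partition of \cite{HT}. The idea of bounding a spectral radius through the intersection pattern of cycles comes from McMullen \cite{McM15}, and that of testing polynomials against Lefschetz numbers from Lanneau and Thiffeault \cite{LT}.

\subsection*{Asymptotics}
The $g$th powers of the minima in Theorems \ref{thm:nonor} and \ref{thm:rev} tend to $\sigma^2$ and $\sigma$. In contrast, for odd $g\ge7$, Theorem \ref{thm:class} shows that a map of $N_g$ with at most $(g+11)/12$ singularities satisfies
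\[ \lambda^{g-1}\ge(4+2\sqrt2)^{12/13}>5.89>\sigma^2. \]
So \cite[Conjectures 1.7--1.9]{LS} also hold in our ranges.

\subsection*{Maps with many singularities}
We do not prove \cite[Conjectures 1.2 and 1.5]{LS} in full. An orientable foliation on $N_g$ can have $g-2$ singularities, while our Markov partition has at least $n$ rectangles, so our estimates weaken as $s$ grows. What we prove is that the number of singularities of any counterexample must grow linearly with the genus.

\subsection*{Outline of the paper}
Section \ref{sec:ex} recalls the examples. Section \ref{sec:poly} defines a polynomial of degree $n$ that is a product over periodic orbits and satisfies a functional equation. Section \ref{sec:orbits} shows that, when $\lambda^n<\varphi^4$, no two of these orbits have total period at most $n/2$. Half of the coefficients then simply count orbits, and the functional equation gives the other half. Section \ref{sec:elim} uses this to identify the polynomial and prove the theorems.

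\section{The examples}\label{sec:ex}

For positive integers $k\le l$, put
\[ W_{k,l}(x)=1-x^k-x^l-x^{k+l}, \]
and let $1/\lambda_{k,l}$ be its positive root. Then $\lambda_{k,l}$ is the largest root of $x^{k+l}-x^l-x^k-1$, and $t=\log\lambda_{k,l}$ satisfies
\begin{equation}\label{eq:sinh}
\sinh\frac{(k+l)t}2=\cosh\frac{(l-k)t}2.
\end{equation}

\begin{lemma}\label{lem:compare}
Let $c$ be the right side of \eqref{eq:sinh}. Then $\sigma^2\le\lambda_{k,l}^{k+l}\le\sigma^2c^2$. If $k+l\le k'+l'$ and $l-k\ge l'-k'\ge0$, then $\lambda_{k,l}\ge\lambda_{k',l'}$, with equality only for $(k,l)=(k',l')$.
\end{lemma}
\begin{proof}
We have $\lambda_{k,l}^{(k+l)/2}=c+\sqrt{1+c^2}\in[\sigma,\sigma c]$. The quotient of the left side of \eqref{eq:sinh} by the right side increases with $t$ and with $k+l$, and decreases with $l-k$.
\end{proof}

\begin{proposition}[{\cite[Sections 2 and 3]{LS}}]\label{prop:ex}
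For even $g\ge4$, there is a pseudo-Anosov map of $N_g$ with one singularity and stretch factor $\lambda_{g/2-1,g/2}$. For odd $g\ge3$, there is an orientation-reversing pseudo-Anosov map of $S_g$ with four singularities and stretch factor $\lambda_{g,g+2}$.
\end{proposition}

These are the maps $f_{g-1,2}$ and $\psi_{g+1}$ of that paper.

\section{Restrictions on polynomials}\label{sec:poly}

From now on, $f$ is a nonoriented pseudo-Anosov map of $S$. Its singular set $\Sigma$ has $s\ge1$ points, and $n=s-\chi(S)$. If $p_z$ is the number of unstable prongs at $z$, then $2n=\sum_{z\in\Sigma}p_z$. Regular points have $p_z=2$. If one of the foliations is orientable, we arrange that the unstable one is, replacing $f$ by $f^{-1}$ if necessary.

\subsection{The orientation cover}
We use the following facts from \cite[Theorem 5.3]{McM03} and from \cite[Propositions 4.1 and 4.3]{LS} and their proofs.

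\begin{lemma}\label{lem:spec}
Let $h$ be a pseudo-Anosov map of a closed connected surface, with stretch factor $\lambda$ and orientable unstable foliation. Let $\eta=1$ if $h$ preserves the orientation of this foliation, and $\eta=-1$ otherwise. Then $\lambda$ is a simple eigenvalue of $\eta h_*$ on first homology, and all other eigenvalues have smaller modulus.

If the surface is nonorientable, all eigenvalues have modulus greater than $1/\lambda$. If $h$ is orientation-reversing, the only eigenvalue of modulus at most $1/\lambda$ is $-1/\lambda$.
\end{lemma}

Let $\hat S\to S$ be the double cover that orients the unstable foliation. It is branched at the odd-pronged singularities. Let $\iota$ be its deck involution, and let $\hat f$ be the lift of $f$ that preserves the orientation of the unstable leaves. Write $H_i^-$ for the $(-1)$-eigenspace of $\iota$ on $H_i(\hat S;\R)$, and put
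\[ P(x)=\det(I-x\hat f_*\mid H_1^-),\qquad E(x)=\det(I-x\hat f_*\mid H_0^-\oplus H_2^-). \]

If no foliation is orientable, then $\hat S$ is connected, it is orientable exactly when $S$ is, and $E=1$. Otherwise $\hat S$ consists of two copies of $S$, and $\hat f$ acts on $H_i^-\cong H_i(S;\R)$ as $\eta f_*$. In that case $E=1-\eta x$ for nonorientable $S$, and $E=1-x^2$ for orientable $S$.

The 1-form defining the stable foliation of $\hat f$ is anti-invariant under $\iota$. So Lemma \ref{lem:spec} shows that $1/\lambda$ is the unique root of $P$ of least modulus and that $P(\lambda)\ne0$. For nonorientable $S$, it also gives $P(-\lambda)\ne0$.

\subsection{Fixed points}
Let $z$ be a fixed point of $f^j$, where $j\ge1$. Suppose that $f^j$ fixes $u$ unstable and $v$ stable prongs at $z$. The fixed point indices of $f^j$ and $f^{-j}$ at $z$ are $1-u$ and $1-v$.

Let $\epsilon=1$ if $f^j$ preserves the local orientation at $z$, and $\epsilon=-1$ otherwise. If $\epsilon=1$, the prongs are rotated, so $u=v\in\{0,p_z\}$. If $\epsilon=-1$, they are reflected. Then $u=v=1$ for odd $p_z$, and $\{u,v\}=\{0,2\}$ for even $p_z$. A periodic orbit is \emph{two-sided} or \emph{one-sided} according to whether its first return map has $\epsilon=1$ or $\epsilon=-1$.

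With $L$ denoting the Lefschetz number, we have
\begin{equation}\label{eq:lef}
\tr(\hat f_*^{\pm j}\mid H_1^-)-\tr(\hat f_*^{\pm j}\mid H_0^-\oplus H_2^-)
=\tfrac12\bigl(L(\iota\hat f^{\pm j})-L(\hat f^{\pm j})\bigr).
\end{equation}
The point $z$ contributes to the right side as follows.
\begin{center}
\begin{tabular}{l|c|c}
type of $z$ & exponent $j$ & exponent $-j$\\ \hline
regular & $1$ & $\epsilon$\\
odd-pronged & $u$ & $\epsilon u$\\
even-pronged singular, $\epsilon=1$ & $u-\eta_z$ & $u-\eta_z$
\end{tabular}
\end{center}
Here $\eta_z=1$ if $\hat f^j$ fixes the two preimages of $z$, and $\eta_z=-1$ if it swaps them.

To check the table, suppose first that $p_z$ is even. The two contributions are then $\eta_z(u-1)$ and $\eta_z(v-1)$. Moreover, $\eta_z=-1$ forces $u=0$, and the converse holds at a regular point. This gives the first and third rows. If $p_z$ is odd, then $\hat f^j$ fixes $2u$ unstable prongs at the preimage of $z$, and $\iota\hat f^j$ fixes none. The numbers of stable prongs that they fix are $2u$ and $0$ if $\epsilon=1$, and $0$ and $2$ if $\epsilon=-1$. This gives the second row.

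\begin{lemma}\label{lem:single}
Suppose that $n\ge4s$ and $\lambda^n<\varphi^4$. If $\Sigma$ is a single orbit, then it is two-sided.
\end{lemma}
\begin{proof}
Otherwise $f^{2s}$ fixes every prong at every singularity. Add the two equations \eqref{eq:lef} for $j=2s$. A singularity contributes at least $2(p_z-1)$, and a regular point at least $0$. With $e=\deg E\le2$, we get
\[ \tr(\hat f_*^{2s}+\hat f_*^{-2s}\mid H_1^-)\ge2e+4n-2s\ge3(n+e)\ge3\deg P. \]
The last step uses $\deg P-e=\chi(S)-\chi(\hat S)\le n$. But each eigenvalue contributes at most $\lambda^{2s}+\lambda^{-2s}<\varphi^2+\varphi^{-2}=3$ to this trace.
\end{proof}

\subsection{Circuits}
A \emph{circuit} is either a periodic orbit of regular points or an orbit of unstable prongs at singularities. A circuit $\gamma$ has a period $|\gamma|$ and a sign $\epsilon(\gamma)$, namely the value of $\epsilon$ for $f^{|\gamma|}$. We call it two-sided or one-sided accordingly. Define the power series
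\[ \Theta(x)=\prod_\gamma\bigl(1-x^{|\gamma|}\bigr),\qquad
\Theta^*(x)=\prod_\gamma\bigl(1-\epsilon(\gamma)x^{|\gamma|}\bigr). \]

\begin{proposition}\label{prop:theta}
Suppose that every even-pronged singular orbit is two-sided. Then $\Theta$ is a polynomial of degree $n$, it has the same roots as $P$ off the unit circle, and
\[ \Theta^*(x)=\pm x^n\Theta(1/x). \]
Moreover, there is a one-sided circuit of period at most $n/2$.
\end{proposition}
\begin{proof}
Put $C=\prod_i(1-\eta_ix^{\ell_i})$. The product runs over the even-pronged singular orbits, $\ell_i$ is the period, and $\eta_i$ is the value of $\eta_z$ for the first return map. Multiply \eqref{eq:lef} by $-x^j/j$, sum over $j$ and exponentiate. The table gives
\[ \Theta=PC/E,\qquad \Theta^*=P^*C/E, \]
where $P^*(x)=\det(I-x\hat f_*^{-1}\mid H_1^-)=\pm x^{\deg P}P(1/x)$.

If $E=1-\eta x$, then $\eta_i=\eta^{\ell_i}$. If $E=1-x^2$, then $\ell_i$ is even and $\eta_i=1$. So $E$ always divides $C$. The degree of $\Theta$ is $\chi(S)-\chi(\hat S)+\deg C=n$. The functional equation follows because $C/E$ is reciprocal up to sign.

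Since $P(1/\lambda)=0\ne P(\lambda)$, the polynomial $\Theta^*-\Theta$ is nonzero. Up to sign, its coefficients are symmetric about degree $n/2$, so its lowest term has degree at most $n/2$. That degree is the least period of a one-sided circuit.
\end{proof}

\section{Restrictions on periodic orbits}\label{sec:orbits}

\subsection{The Markov partition}
The following construction is that of \cite[Section 3]{HT}. We include it because we need it on nonorientable surfaces.

\begin{lemma}\label{lem:markov}
Let $I$ and $O$ be disjoint nonempty finite invariant sets with $\Sigma\subset I\cup O$. There is a strongly connected directed graph $\Gamma$ with $|I\cup O|-\chi(S)$ vertices and spectral radius $\lambda$, in which the following give pairwise distinct primitive closed walks, of length equal to the period:
\begin{itemize}
\item the periodic orbits outside $I\cup O$;
\item the orbits of unstable prongs at $I$;
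\item the orbits of stable prongs at $O$.
\end{itemize}
\end{lemma}
\begin{proof}
Half-leaves are dense \cite{FLP}, and no leaf segment joins two periodic points or a periodic point to itself. Let $\mathcal S_0$ consist of the initial segments of length one of the stable prongs at $I$. Extend each unstable prong at $O$ until it first meets $\mathcal S_0$, and call the union $\mathcal U$. Prolong each segment of $\mathcal S_0$ to the next point of $\mathcal U$, and call the union $\mathcal S$. From $f(\mathcal S_0)\subset\mathcal S_0$ we get $f(\mathcal U)\supset\mathcal U$, and then $f(\mathcal S)\subset\mathcal S$.

Each prong ends in a T-junction, which creates two right-angled corners, and there are no other corners. Every complementary region is flat and has a corner, so it is a rectangle by Gauss--Bonnet. Thus we have a Markov partition with $\frac12\sum_{z\in I\cup O}p_z=|I\cup O|-\chi(S)$ rectangles. Let $\Gamma$ be its transition graph.

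A periodic orbit outside $I\cup O$ avoids $\mathcal S\cup\mathcal U$. An unstable prong at $I$ starts in the interior of a side of a rectangle, and so does a stable prong at $O$. Each item in the list is therefore a periodic orbit in the disjoint union of the closed rectangles. A point of this union is determined by its bi-infinite walk in $\Gamma$, which proves the claim.
\end{proof}

\subsection{Closed walks}
Let $\Gamma$ be a strongly connected directed graph with spectral radius $\lambda>1$. The \emph{weight} of a walk of length $j$ is $\lambda^{-j}$. The first-return walks at a vertex have total weight at most $1$, and those in a proper subgraph have total weight less than $1$.

Put $q=\varphi^{-2}$, so that
\[ 1-q=\varphi^{-1},\qquad (1-q)^2=q,\qquad q(1-q)=1-2q=\varphi^{-3}. \]
Call a primitive closed walk \emph{heavy} if its weight exceeds $q$.

\begin{lemma}\label{lem:heavy}
A heavy walk is a simple cycle. A heavy cycle meets at most one other heavy cycle, and it meets none if its weight is at least $\varphi^{-1}$.
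\end{lemma}
\begin{proof}
A primitive closed walk that is not simple contains two different first-return walks at some vertex. Its weight is therefore at most $1/4<q$. Two simple cycles that meet have total weight at most $1$, which gives the last claim.

Suppose a heavy cycle $c$ meets two others, $c'$ and $c''$. Take a vertex of $c\cap c'$. If it lies on $c''$, its first returns have total weight greater than $3q>1$. Otherwise they include $c'$, and $c$ with any number of turns around $c''$ inserted. Their total weight exceeds $q+q/(1-q)=1$.
\end{proof}

A \emph{block} is a proper strongly connected subgraph $H$ with at least one edge. Put $D(H)=\lambda^{|H|}$, where $|H|$ is the number of vertices. Let $G(H)$ be the minimum, over the vertices of $H$, of the total weight of all closed walks in $H$ at that vertex, including the trivial walk.

For a simple cycle of weight $a$, we have $G=1/(1-a)$ and $D=1/a$. For a block formed by two simple cycles that meet and have weights $a\ge b$, we have $a+b<1$ and
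\begin{equation}\label{eq:two}
G\ge\frac{1-a}{1-a-b},\qquad D\ge\frac1b.
\end{equation}
Indeed, the first returns at any of its vertices have total weight at least the smallest of $a+b$, $a/(1-b)$ and $b/(1-a)$, and the smallest is $b/(1-a)$.

\begin{lemma}\label{lem:blocks}
Let $H_1,\dots,H_r$ be vertex-disjoint blocks, and write $G_i=G(H_i)$ and $D_i=D(H_i)$. Then
\begin{align}
\lambda^{|\Gamma|}&\ge G_1\prod_{i\ge2}\min(G_i,D_i),\label{eq:one}\\
\lambda^{|\Gamma|}&\ge\min(G_1G_2,\;G_1D_2+D_1G_2)\prod_{i\ge3}\min(G_i,D_i)\qquad(r\ge2).\label{eq:pair}
\end{align}
\end{lemma}
\begin{proof}
Collapse each block to a node. Regard each remaining vertex as a node with $G=1$ and $D=\lambda$. Keep all edges that belong to no block. The resulting graph is strongly connected.

Let $\xi$ be a positive right eigenvector of $\Gamma$, and let $m(H)$ be its minimum on the node $H$. The walks inside $H$ between any two vertices have total weight at least $G(H)\lambda^{1-|H|}$. Iterating the eigenvector equation therefore gives
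\[ m(H)\ge\frac{G(H)}{D(H)}\sum_{H\to H'}m(H'). \]
For a set $c$ of nodes, put $w(c)=\prod_{H\in c}G(H)/D(H)$. It follows that $w(c)\le1$ for every simple cycle $c$ of the collapsed graph, and $w(c)+w(c')\le1$ for distinct simple cycles that meet. Also
\[ \lambda^{|\Gamma|}w(c)=\prod_{H\in c}G(H)\prod_{H\notin c}D(H). \]

Choose simple cycles $c_1$ through $H_1$ and $c_2$ through $H_2$. The inequality $w(c_1)\le1$ gives \eqref{eq:one}. If one of the cycles contains both blocks, or if the cycles are disjoint, then that cycle or their union gives \eqref{eq:pair} with $G_1G_2$. Otherwise $w(c_1)+w(c_2)\le1$ gives \eqref{eq:pair} with $G_1D_2+D_1G_2$.
\end{proof}

Suppose that $H_1$ and $H_2$ are simple cycles with weights $y$ and $a$, and that $ya>q$. Then the minimum in \eqref{eq:pair} exceeds $\varphi^4$, because
\begin{equation}\label{eq:basic}
\frac1{(1-y)(1-a)}\ge\frac1{(1-\sqrt{ya})^2}>\varphi^4,\qquad
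\frac1{a(1-y)}+\frac1{y(1-a)}\ge8.
\end{equation}

\subsection{Short circuits}

\begin{proposition}\label{prop:short}
Suppose that $n\ge4s$ and $\lambda^n<\varphi^4$. Then:
\begin{enumerate}
\item Every even-pronged singular orbit is two-sided.
\item If a two-sided circuit $\gamma$ has $y=\lambda^{-|\gamma|}\ge\varphi^{-1}$, then $\lambda^n(1-y)\ge1$.
\item Any two distinct circuits have total period greater than $n/2$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By Lemma \ref{lem:single}, we may assume that $\Sigma$ has several orbits. The return map of a one-sided even-pronged orbit fixes two unstable or two stable prongs. Split $\Sigma=I\sqcup O$, placing this orbit in $I$ in the first case and in $O$ in the second. Then $\Gamma$ has $n$ vertices and two closed walks of weight at least $\lambda^{-n/4}>\varphi^{-1}$. They are disjoint simple cycles by Lemma \ref{lem:heavy}. This contradicts \eqref{eq:pair} and \eqref{eq:basic}.

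\emph{The graph for (2) and (3).}
By (1), the stable and unstable prongs at each singular orbit form orbits with the same periods. If $\Sigma$ has several orbits, split it as $I\sqcup O$ in any way. Then $\Gamma$ has $n$ vertices and a closed walk for each circuit. Part (2) follows from \eqref{eq:one}. Two circuits of total period at most $n/2$ would give weights $y\ge a$ with $ya>q$. The cycles would be disjoint by Lemma \ref{lem:heavy}, and \eqref{eq:pair} and \eqref{eq:basic} prove (3).

So assume that $\Sigma$ is a single orbit. By Proposition \ref{prop:theta}, there is a one-sided circuit $\kappa$ of period at most $n/2$. It is a regular orbit by Lemma \ref{lem:single}. Take $(I,O)=(\kappa,\Sigma)$ if its return map fixes the unstable prongs, and $(I,O)=(\Sigma,\kappa)$ otherwise. Now $\Gamma$ has a closed walk for each circuit, and a second walk $\kappa'$ of the same length as $\kappa$. With $b=\lambda^{-|\kappa|}>q$, we have
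\[ \lambda^n=b\,\lambda^{|\Gamma|}. \]

We observe that if $\kappa$ and $\kappa'$ avoid the other blocks, then they contribute a factor of at least $1/b$ to the products in Lemma \ref{lem:blocks}. Indeed, $b>q$ means $b>(1-b)^2$. If the two cycles are disjoint, they contribute $\max(b,1-b)^{-2}\ge1/b$. If they meet, use \eqref{eq:two} and $(1-b)/(1-2b)>1/b$.

(2) The cycle $\gamma$ avoids $\kappa$ and $\kappa'$ by Lemma \ref{lem:heavy}. Apply \eqref{eq:one} and the observation.

(3) Suppose that the two shortest circuits $\gamma_1$ and $\gamma_2$ have total period at most $n/2$. Their weights $y\ge a$ satisfy $ya>q$. So $y>\varphi^{-1}$, and $H_1=\gamma_1$ is disjoint from every other heavy cycle. We derive the contradiction $\lambda^n\ge\varphi^4$ in two cases.

\emph{Case 1: $\gamma_2$ meets neither $\kappa$ nor $\kappa'$, apart from possibly being $\kappa$.}
Take $H_2=\gamma_2$. If $\kappa\notin\{\gamma_1,\gamma_2\}$, the observation supplies a factor $1/b$ in \eqref{eq:pair}. If $\kappa\in\{\gamma_1,\gamma_2\}$ and $b\ge1/2$, the block $\kappa'$ alone supplies it. In both situations we conclude by \eqref{eq:basic}.

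It remains to treat $\kappa=\gamma_2$ with $b<1/2$. Here $y>q/b$, and \eqref{eq:one} for the blocks $\gamma_1,\kappa,\kappa'$ gives
\[ \lambda^n\ge\frac b{(1-y)(1-b)^2}>\frac{b^2}{(b-q)(1-b)^2}. \]
The last expression decreases on $(q,1/2]$, since $2(b-q)\le1-2q<b(1-b)$ there. Its value at $1/2$ is $2\varphi^3>\varphi^4$.

\emph{Case 2: $\gamma_2$ meets one of $\kappa,\kappa'$ other than itself.}
Then $\kappa\ne\gamma_1$, so $a\ge b$. Let $H_2$ be the union of the two cycles that meet. We have $a+b<1$, and hence $b<1/2$. Put
\[ c=\frac{b(1-a)}{1-a-b}. \]
This increases with $a$ and $b$ and equals $1$ at $a=b=q$, so $c>1$. By \eqref{eq:two} and \eqref{eq:pair},
\begin{equation}\label{eq:case2}
\lambda^n\ge\min\Bigl(\frac c{1-y},\ \frac1{1-y}+\frac cy\Bigr).
\end{equation}
Using $y>q/a$, $b>q$ and $a(1-a)\le1/4$, the first term satisfies
\[ \frac c{1-y}\ge\frac{q\,a(1-a)}{a(1-a)-q(1-q)}\ge\frac q{(1-2q)^2}=\varphi^4. \]

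If $\gamma_2\ne\kappa$, then the remaining one of $\kappa,\kappa'$ avoids $H_2$ by Lemma \ref{lem:heavy}. As a third block, it multiplies the bound \eqref{eq:case2} by $1/(1-b)>\varphi$. This suffices, since the second term exceeds $1/(y(1-y))>\varphi^3$.

If $\gamma_2=\kappa$, then $a=b$. By Cauchy--Schwarz, the second term is at least
\[ \frac{2q}{2b-2q}+\frac{1-2q}{1-2b}\ge\frac{(\sqrt{2q}+\sqrt{1-2q})^2}{1-2q}>7>\varphi^4. \qedhere \]
\end{proof}

\section{Elimination of polynomials}\label{sec:elim}

\subsection{The candidates}

\begin{proposition}\label{prop:cand}
Suppose that $n\ge4s$ and $\lambda^n<\varphi^4$. Then $\Theta=W$ or $\Theta=(1-x^\ell)W$, where $W$ is $1-x^k-x^{2k}$ or $W_{k,l}$, and $\ell$ is the period of a two-sided circuit.
\end{proposition}
\begin{proof}
Put $t=\log\lambda$ and $X=nt/2<2\log\varphi$. Then
\[ 2\sinh X<\sqrt5,\quad 2\cosh X<3,\quad 2\sinh(X/2)<1,\quad \sinh(X/3)<1/3. \]
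Write $A=(\Theta^*+\Theta)/2$ and $B=(\Theta^*-\Theta)/2$, with coefficients $A_j$ and $B_j$. Thus $\Theta=A-B$. When the product $\Theta$ is expanded, $A$ collects the sets of circuits with an even number of one-sided members, and $-B$ collects the others. By Proposition \ref{prop:theta}, one of $A,B$ is symmetric about degree $n/2$ and the other is antisymmetric, and $B\ne0$.

Let $\mu_j$ and $\nu_j$ count the two-sided and one-sided circuits of period $j$. A \emph{pair} means a set of two distinct circuits. Proposition \ref{prop:short}(3) has the following consequences.
\begin{enumerate}
\item[(a)] For $1\le j\le n/2$, we have $A_j=-\mu_j$ and $B_j=\nu_j$. At most one circuit has period at most $n/4$.
\item[(b)] For $1\le j\le n$, the number of pairs of total period $j$ with equal signs is at least $A_j$, and the number with opposite signs is at least $-B_j$. The reason is that sets of odd size contribute negatively, while any four circuits have total period greater than $n$. This remains true after a circuit is deleted from the products.
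\item[(c)] Let $\gamma$ have period $j<n/2$, and consider a pair of total period $n-j$. If $j>n/4$, or if the pair does not contain $\gamma$, then both members have period less than $n/2$. Otherwise the shorter member and $\gamma$ would form a pair of total period at most $n/2$.
\end{enumerate}
Below, sums run over $1\le j<n/2$, and $\mu_{n/2}=\nu_{n/2}=0$ if $n$ is odd.

\emph{Case 1: $A$ is antisymmetric.}
Then $\mu_{n/2}=0$, and $\Theta(1/\lambda)=0$ reads
\begin{equation}\label{eq:anti}
2\sinh X=\sum2\mu_j\sinh(X-jt)+\sum2\nu_j\cosh(X-jt)+\nu_{n/2}.
\end{equation}
The last two terms add up to at least $B(1)=2\sum\nu_j+\nu_{n/2}$, so $B(1)\in\{1,2\}$. In particular, at most one one-sided circuit has period less than $n/2$. We claim that no two-sided circuit has period less than $n/2$.

Suppose there is exactly one, of period $j$. Then $A=(1-x^j)(1+x^{n-j})$, and deleting this circuit turns $A$ into $1+x^{n-j}$. By (b) and (c), two other circuits have equal signs and periods less than $n/2$. This is impossible.

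Suppose there are several, and let $j>n/4$ be their largest period. Since $A_{n-j}=\mu_j>0$, statements (b) and (c) give two two-sided circuits with periods at most $j$ and total period $n-j$. Hence $j\ge n/3$, and their total period is at most $2n/3$. By convexity, \eqref{eq:anti} gives $2\sinh X\ge4\sinh(X/3)+1$. However,
\[ 2\sinh X-4\sinh(X/3)=2\sinh(X/3)+8\sinh^3(X/3)<26/27. \]
This proves the claim. So $A=1-x^n$, and $B$ is $x^{n/2}$ or $x^k+x^{n-k}$, as required.

\emph{Case 2: $A$ is symmetric.}
Now $\nu_{n/2}=0$ and
\begin{equation}\label{eq:sym}
2\cosh X=\sum2\mu_j\cosh(X-jt)+\mu_{n/2}+\sum2\nu_j\sinh(X-jt).
\end{equation}
Thus $\omega=2\sum\mu_j+\mu_{n/2}$ is at most $2$. If some one-sided circuit has period at most $n/4$, then $\omega\le1$, because
\[ \omega+2\sinh(X/2)\le2\cosh X=2+4\sinh^2(X/2)<2+2\sinh(X/2). \]

Suppose first that $\nu_j>0$ for some $j$ with $n/4<j<n/2$. Since $-B_{n-j}=\nu_j$, statements (b) and (c) give a two-sided circuit of period $\ell<n/2$. So $\omega=2$. This is then the only two-sided circuit of period at most $n/2$, and all one-sided periods exceed $n/4$. With $m=n-\ell$, we get $A=(1-x^\ell)(1-x^m)$.

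For every $j<n/2$ with $\nu_j>0$, statements (b) and (c) now give $m-j<n/2$ and $\nu_j\le\nu_{m-j}$. Hence $B'=\sum\nu_jx^j$ is symmetric about degree $m/2$, and
\[ \Theta=(1-x^\ell)(1-B'-x^m). \]
Evaluating at $1/\lambda$ gives $B'(1)\le2\sinh(mt/2)<\sqrt5$. So $\Theta$ has the required form.

Otherwise there is exactly one one-sided circuit of period less than $n/2$, and its period $j$ is at most $n/4$. Then $\omega\le1$, so
\[ A=1-\omega x^{n/2}+x^n,\qquad B=x^j-x^{n-j}. \]
Deleting this circuit turns $A$ into
\[ \frac{A-x^jB}{1-x^{2j}}=1+\frac{2x^n-\omega x^{n/2}}{1-x^{2j}}, \]
whose coefficient of $x^n$ is positive. By (b), two of the remaining circuits have total period $n$. But all remaining circuits have period at least $n/2$, with equality for at most one. This is a contradiction.
\end{proof}

\subsection{The singularities}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Since $4+2\sqrt2<\varphi^4$, Proposition \ref{prop:cand} applies. The root $1/\lambda$ is the unique root of $W$ of least modulus, so $W$ is not a polynomial in $x^d$ for any $d>1$. The polynomials $1-x-x^2$ and $W_{1,1}$ would give $\lambda^n\ge\varphi^4$, because $n\ge4$. Hence $W=W_{k,l}$ with $k<l$ coprime.

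Suppose that $\Theta=(1-x^\ell)W$, and put $y=\lambda^{-\ell}$. Then $\lambda^ny=\lambda^{k+l}\ge\sigma^2$, so $y>\sigma^2/\varphi^4>\varphi^{-1}$. Proposition \ref{prop:short}(2) gives
\[ \lambda^n=\lambda^ny+\lambda^n(1-y)\ge\sigma^2+1=4+2\sqrt2, \]
contrary to our hypothesis. So $\Theta=W_{k,l}$ and $n=k+l$.

Modulo $x^n$, we now have $\Theta\equiv(1-x^k)(1-x^l)$ and $\Theta^*\equiv(1+x^k)(1+x^l)$. So exactly two circuits have period less than $n$. They are one-sided, with periods $k$ and $l$. A one-sided singular orbit would carry a two-sided circuit of period at most $2s<n$. Hence all singular orbits are two-sided, and our two circuits are regular orbits.

We next apply the Lefschetz formula on $S$ itself. Put $P_0=\det(I-xf_*\mid H_1(S;\R))$ and $C_0=\prod(1-x^{\ell_i})$, where the product is over all singular orbits. Let $E_0=1-x$ if $S$ is nonorientable, and $E_0=1-x^2$ otherwise. In the latter case all $\ell_i$ are even. So $C_0/E_0$ is a polynomial, and $\Theta_0=P_0C_0/E_0$ has degree $n$.

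Let $o_k,o_l\in\{\pm1\}$ record how the return maps of our two orbits act on the unstable direction. For $j<n$, every singularity fixed by $f^{\pm j}$ has index $1$, and the factor $C_0$ cancels these contributions. Therefore
\[ \Theta_0\equiv1-o_kx^k-o_lx^l\pmod{x^n}. \]
The same polynomial for $f^{-1}$ is congruent to $1+o_kx^k+o_lx^l$, and it is a multiple of $x^n\Theta_0(1/x)$. This determines the leading coefficient:
\[ \Theta_0=1-o_kx^k-o_lx^l-o_ko_lx^n. \]

At a root on the unit circle, $o_lx^l=(1-o_kx^k)/(1+o_kx^k)$ is purely imaginary. It follows that $x^{2k}=x^{2l}=-1$, and so $x=\pm i$. Thus $C_0/E_0$ has no roots other than $\pm i$. Hence $\Sigma$ is a single orbit, with $s=1$ for nonorientable $S$ and $s\in\{2,4\}$ for orientable $S$.

Let $S=N_g$. If $k$ and $l$ were both odd, then $W_{k,l}(-\lambda)=0$, contradicting $P(-\lambda)\ne0$. So $n=g-1$ is odd. Since $k$ and $l$ have opposite parity, one of $\pm\lambda^{\pm1}$ is a root of $\Theta_0=P_0$. If neither foliation were orientable, $H_1(S;\R)$ would be the $\iota$-invariant part of $H_1(\hat S;\R)$. By Lemma \ref{lem:spec}, all eigenvalues there have modulus strictly between $1/\lambda$ and $\lambda$. This contradiction proves (1).

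Let $S=S_g$. One-sided orbits have odd period, so $k$ and $l$ are odd. If the foliations are orientable, then $o_k=o_l$, and $\Theta_0$ has leading coefficient $-1$. This coefficient is $\det f_*=(-1)^g$ by \cite[Proposition 4.3]{LS}, which proves (2).
\end{proof}

\subsection{Minimal stretch factors}

\begin{proof}[Proof of Theorems \ref{thm:nonor} and \ref{thm:rev}]
For Theorem \ref{thm:nonor}, put $\lambda_0=\lambda_{g/2-1,g/2}$ and $m=g-1$. For Theorem \ref{thm:rev}, put $\lambda_0=\lambda_{g,g+2}$ and $m=2g+2$. Proposition \ref{prop:ex} provides a map with stretch factor $\lambda_0$ and an admissible number of singularities.

Let $f$ be any admissible map with $\lambda\le\lambda_0$. The bound on $s$ says exactly that $n\le13m/12$. In the stated genera it also gives $n\ge4s$.

On $N_g$ with $g\le12$, we have $n=m$ and $\lambda_0<1.43$, so Lemma \ref{lem:compare} gives $\lambda^n<6.1$. On $N_g$ with $g\ge14$ we have $\lambda_0<1.146$, and on $S_g$ with $g\ge9$ we have $\lambda_0<1.093$. In these two cases Lemma \ref{lem:compare} gives $\lambda_0^m<5.88$, so
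\[ \lambda^n<5.88^{13/12}<6.82. \]
Hence Theorem \ref{thm:class} applies, and $\lambda=\lambda_{k,l}$ with $k+l=n\le m$. We have $l-k\ge1$ on $N_g$ and $l-k\ge2$ on $S_g$. Lemma \ref{lem:compare} now gives $\lambda=\lambda_0$ and $n=m$. The statements about minimizers follow from Theorem \ref{thm:class}.
\end{proof}

\subsection{Genus 9 and 11}
The values in Theorem \ref{thm:odd} are attained by maps with an orientable invariant foliation \cite[Corollary 2.9]{LS}. The computer search of \cite[Section 5.4 and Table 2]{LS} leaves three possibilities for such a map with a smaller stretch factor. In our notation, they have
\[ P=(1-x)W_{k,l},\qquad (k,l)\in\{(3,4),(2,5),(4,5)\},\qquad g=k+l+2, \]
and in each of them the singularities form one orbit of period $k+l$. So Theorem \ref{thm:odd} follows from the next proposition.

\begin{proposition}
Let $2\le k<l$ be coprime integers of opposite parity, and let $g=k+l+2$. No pseudo-Anosov map of $N_g$ with orientable unstable foliation has $P=(1-x)W_{k,l}$ and a single singular orbit of period $k+l$.
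\end{proposition}
\begin{proof}
Suppose that $f$ is such a map. For $j<k+l$, all fixed points of $f^j$ are regular. Averaging the two equations \eqref{eq:lef} shows that, for $j=1,2$, the map $f^j$ has exactly $1-\eta^j$ fixed points with $\epsilon=1$. This number cannot drop from $j=1$ to $j=2$, so $\eta=1$. Now $P/E=W_{k,l}$. Hence \eqref{eq:lef} shows that there are exactly two orbits $\alpha,\beta$ of period less than $k+l$. They are one-sided and have periods $k$ and $l$.

Let $M$ be the mapping torus, and let $w\colon H_1(M;\Z)\to\{\pm1\}$ be its orientation character. Since $P(1)=0$, the group $H_1(M;\Z)$ has rank at least $2$. Since $g$ is odd, $w$ is nontrivial on the torsion element of $H_1(N_g;\Z)$, so $H_1(M;\Z)$ also has torsion. It is therefore not generated by the classes of $\alpha$ and $\beta$. Choose a nontrivial character $\rho$ of finite order with $\rho(\alpha)=\rho(\beta)=1$.

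If $\rho$ were trivial on the fiber, there would be a root of unity $\zeta\ne1$ with $\zeta^k=\zeta^l=1$. If $\rho$ agreed with $w$ on the fiber, there would be one with $\zeta^k=\zeta^l=-1$. Both are impossible. So the twisted homology $H_*(N_g;\C_\rho)$ is concentrated in degree one, where it has dimension $k+l$.

Put $P_\rho=\det(I-xf_*\mid H_1(N_g;\C_\rho))$. The twisted Lefschetz formula \cite{Fr} weights the index of each fixed point by the value of $\rho$ on its orbit. For iterates below $k+l$, all these weights are $1$. Thus $P_\rho\equiv1-x^k-x^l$ modulo $x^{k+l}$, and the same polynomial for $f^{-1}$ is congruent to $1+x^k+x^l$. As before, this determines the leading coefficient, and $P_\rho=W_{k,l}$.

Consider the connected cyclic cover of $N_g$ defined by $\rho$. Its first homology contains $H_1(N_g;\C)\oplus H_1(N_g;\C_\rho)$. A lift of $f$ has an eigenvalue of modulus $\lambda$ on each summand, which contradicts Lemma \ref{lem:spec}.
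\end{proof}

\begin{thebibliography}{McM15}

\bibitem[DLLP]{DLLP} P.~Dehornoy, E.~Lanneau, L.~Liechti and Q.~Perroud, \emph{The orientation-reversing minimal stretch factor problem in small genus}, arXiv:2610.19828.

\bibitem[FLP]{FLP} A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem[Fr]{Fr} D.~Fried, \emph{Periodic points and twisted coefficients}, in Geometric Dynamics, Lecture Notes in Math. 1007, Springer, 1983, 261--293.

\bibitem[HT]{HT} E.~Hironaka and C.~C. Tsang, \emph{Standardly embedded train tracks and pseudo-Anosov maps with minimum expansion factor}, arXiv:2210.13418.

\bibitem[KPW]{KPW} S.~Khan, C.~Partin and R.~R. Winarski, \emph{Pseudo-Anosov homeomorphisms of punctured non-orientable surfaces with small stretch factor}, arXiv:2107.04068.

\bibitem[LLT]{LLT} E.~Lanneau, L.~Liechti and C.~C. Tsang, \emph{Minimal stretch factors of orientation-reversing fully-punctured pseudo-Anosov maps}, arXiv:2402.15369.

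\bibitem[LT]{LT} E.~Lanneau and J.-L. Thiffeault, \emph{On the minimum dilatation of pseudo-Anosov homeomorphisms on surfaces of small genus}, Ann. Inst. Fourier 61 (2011), 105--144.

\bibitem[LS]{LS} L.~Liechti and B.~Strenner, \emph{Minimal pseudo-Anosov stretch factors on nonoriented surfaces}, Algebr. Geom. Topol. 20 (2020), 451--485; arXiv:1806.00033.

\bibitem[LSP]{LSP} L.~Liechti and B.~Strenner, \emph{Minimal Penner dilatations on nonorientable surfaces}, arXiv:1807.08940.

\bibitem[McM03]{McM03} C.~T. McMullen, \emph{Billiards and Teichm\"uller curves on Hilbert modular surfaces}, J. Amer. Math. Soc. 16 (2003), 857--885.

\bibitem[McM15]{McM15} C.~T. McMullen, \emph{Entropy and the clique polynomial}, J. Topol. 8 (2015), 184--212.

\bibitem[Ts]{Ts} C.~C. Tsang, \emph{On the set of normalized dilatations of fully-punctured pseudo-Anosov maps}, arXiv:2306.10245.

\end{thebibliography}
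\end{document}
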